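\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The sharp valuative criterion]{The sharp form of the valuative criterion for uniform K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\IN}{\operatorname{in}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
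\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujita's valuative criterion compares the inequalities $\DF\geq\delta\cdot J^{\NA}$ and $\beta\geq\delta\cdot j$. We show that it is valid for all $\Q$-Fano varieties exactly when $0\leq\delta\leq1$. In this range the strict inequalities are equivalent too, the best constant is rational and attained, and it is enough to test one divisor, which is read off from an anti-pluricanonical system of bounded degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\Q$-divisor, for which $L:=-(K_X+\Delta)$ is ample. When $\Delta=0$, we call $X$ a \emph{$\Q$-Fano variety}. The pair is \emph{uniformly K-stable} if, for some $\delta>0$, all its test configurations satisfy $\DF\geq\delta\cdot J^{\NA}$. All test configurations in this article are normal and ample, and are test configurations for $(X,L)$. Fujita translated this inequality, with the same constant $\delta$, into an inequality for divisors over $X$.

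\begin{definition}
Put $n:=\dim X$ and $V:=(L^n)$. For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy with respect to $(X,\Delta)$, and put
\[
T(F):=\sup\{x\mid\vol(L-xF)>0\},\quad S(F):=\frac1V\int_0^\infty\vol(L-xF)\,dx,
\]
\[
\beta(F):=V\cdot(A(F)-S(F)),\qquad j(F):=V\cdot(T(F)-S(F)).
\]
We call $F$ \emph{dreamy} if $\bigoplus_{k,i\geq0}H^0(X,krL-iF)$ is finitely generated for some $r>0$ with $rL$ Cartier.
\end{definition}

\begin{thm}[{\cite[Theorems 1.4 and 6.5]{Fuj1}; for $\delta=0$ also \cite{Li}}]\label{fujita}
For $\delta\in[0,1)$, the inequality $\DF\geq\delta\cdot J^{\NA}$ holds for all test configurations if and only if $\beta(F)\geq\delta\cdot j(F)$ holds for all prime divisors $F$ over $X$. It suffices to consider dreamy $F$.
\end{thm}

This leaves three questions. For which real $\delta$ is the statement true? Is the best constant attained? Which divisors does one really have to test? To answer the last question we use the basis type divisors of Fujita and Odaka \cite{FO}.

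\begin{definition}\label{min_dfn}
Let $\delta\in[0,1]$, and let $mL$ be Cartier with $h:=h^0(X,mL)>0$. An \emph{$m$-basis type divisor} is a divisor $\frac1{mh}\sum\DIV(s_i)$, where the $s_i$ form a basis of $H^0(X,mL)$. Put
\[
\lambda_m(\delta):=\min_{B,D}\lct\bigl(X,\Delta;(1-\delta)B+\delta D\bigr),
\]
where $B$ is of $m$-basis type and $D\in\frac1m|mL|$. A prime divisor over $X$ which computes this log canonical threshold for a minimizing pair $(B,D)$ is called an \emph{$(m,\delta)$-minimizer}.
\end{definition}

Minimizers always exist (see \S\ref{thr_sec}). Write $\sP(n,r)$ for the class of $n$-dimensional log Fano pairs with $r(K_X+\Delta)$ Cartier. Our main result is as follows.

\begin{thm}[Main Theorem]\label{main}
For all $n,r\in\Z_{>0}$ there is $m_0\in r\Z_{>0}$ with the following property. Let $(X,\Delta)\in\sP(n,r)$, $\delta\in[0,1]$ and $m\in m_0\Z_{>0}$. Then $|mL|\neq\emptyset$, and for any one $(m,\delta)$-minimizer $F_0$ we have:
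\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(i)] $\DF\geq\delta\cdot J^{\NA}$ for all test configurations;
\item[(ii)] $\beta(F)\geq\delta\cdot j(F)$ for all prime divisors $F$ over $X$;
\item[(iii)] $\beta(F_0)\geq\delta\cdot j(F_0)$.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(i)] there is $\delta'>\delta$ such that $\DF\geq\delta'\cdot J^{\NA}$ for all test configurations;
\item[(ii)] $\DF>\delta\cdot J^{\NA}$ for all nontrivial test configurations;
\item[(iii)] $\beta(F)>\delta\cdot j(F)$ for all prime divisors $F$ over $X$;
\item[(iv)] $\beta(F)>\delta\cdot j(F)$ for all dreamy prime divisors $F$ over $X$;
\item[(v)] $\beta(F_0)>\delta\cdot j(F_0)$.
\end{enumerate}
\end{enumerate}
\end{thm}

In particular, for Fano manifolds the level $m_0$ depends only on the dimension. Now let
\[
\kappa(X,\Delta):=\inf\frac{\DF(\sX,\sL)}{J^{\NA}(\sX,\sL)}
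\]
be the best constant, the infimum being over nontrivial test configurations.

\begin{corollary}\label{cor}
We have $\kappa:=\kappa(X,\Delta)\in[0,1]$ if and only if $(X,\Delta)$ is K-semistable and its alpha invariant is at most $1$. In this case:
\begin{enumerate}
\item $\kappa$ is attained by a test configuration with integral central fiber, which can be taken special if $\kappa<1$. It is induced by any $(m_0,\kappa)$-minimizer.
\item $\kappa$ lies in a finite set of rational numbers depending only on $n$ and $r$. If $\Delta=0$, the set can instead be chosen to depend only on $n$ and a positive lower bound for $V$.
\end{enumerate}
\end{corollary}

No other value of $\delta$ can be allowed, even when $\Delta=0$.

\begin{thm}\label{range}
For every real number $\delta\notin[0,1]$ there is a $\Q$-Fano variety $X$ such that $\beta(F)\geq\delta\cdot j(F)$ for all prime divisors $F$ over $X$, while $\DF<\delta\cdot J^{\NA}$ for some test configuration.
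\end{thm}

\begin{remark}
\begin{enumerate}
\item At the two endpoints, the equivalence of (i)--(iv) in Theorem \ref{main} (2) is known. For $\delta=0$ it says that K-stability is equivalent to uniform K-stability and is detected by $\beta$. This is due to Liu, Xu and Zhuang \cite{LXZ}, after \cite{Fuj1,BX,BLX}. For $\delta=1$ it follows from Birkar's theorem that an alpha invariant at most $1$ is attained \cite{Bir}. To our knowledge, the case $0<\delta<1$ is new.
\item For K-semistable pairs, Zhou and Zhuang \cite[\S3]{ZZ} studied the infimum of $\beta/j$ under the name \emph{uniformity}. It differs from the infimum of $A/S$, which is attained by a divisor when it is less than $(n+1)/n$, by \cite{LXZ}.
\item The numbers $\lambda_m(0)$ are the invariants $\delta_m$ of \cite{FO}. They converge to $\inf A/S$ by \cite{BJ}, and the rate of convergence is studied in \cite{JRT,Pen}. Such estimates do not by themselves settle a borderline case at a finite level.
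\item Theorem \ref{range} is specific to $J^{\NA}$. For the norm $I^{\NA}-J^{\NA}$, single divisors compute the divisorial stability threshold of a log Fano pair whatever its value \cite{BoJ}.
\item Our $m_0$ is not explicit, and for $n\geq2$ it must depend on $r$ (Remark \ref{index_rmk}). We do not decide when $\kappa$ is attained if $\kappa\notin[0,1]$.
\end{enumerate}
\end{remark}

Here is an outline of the proof of Theorem \ref{main}. As in \cite{LXZ}, we bound degenerations of $X$ by bounding their alpha invariants, and we construct complements from bases compatible with two filtrations, a device of Abban and Zhuang \cite{AZ}. Unlike \cite{LXZ}, we work with minimizers at a finite level and use no valuations of higher rank. The price is that, on the central fiber, we only control divisors of bounded degree. This is enough, for one of them is the Jacobian divisor of a generically finite map to $\pr^n$, and that divisor controls all the others. (Jacobians are used to bound discrepancies, for a different purpose, in \cite{Tru}.) A Gr\"obner basis argument then writes the invariants of any minimizer as a positive combination of those of finitely many numerical types, and the theorem becomes a comparison of finitely many functions of $\delta$. For a related passage from boundedness to finitely many cones of weights, see \cite{BHLX}.

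Section \ref{prelim} collects the results we use. In Section \ref{deg_sec} we bound the degenerations induced by minimizers, and in Section \ref{type_sec} we reduce to finitely many types. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{proof_sec}, and Theorem \ref{range} in Section \ref{range_sec}. Our terminology for singularities is that of \cite{KM,Kol2}.

\section{Preliminaries}\label{prelim}

In this section $(X,\Delta)\in\sP(n,r)$. Invariants of prime divisors are extended by homogeneity to divisorial valuations $c\cdot\ord_F$, and vanish on the trivial valuation.

\subsection{Test configurations}

We recall some formulas from \cite[\S\S5, 7 and 9]{BHJ}. The components of the central fiber of a test configuration $(\sX,\sL)$ give divisorial or trivial valuations $v_i$ on $X$. The associated filtration has the form
\begin{equation}\label{filt}
\sF^xH^0(X,mL)=\{s\mid v_i(s)+mc_i\geq x\text{ for all }i\},\qquad c_i\in\Q,
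\end{equation}
for $x\in\Z$ and sufficiently divisible $m$. Let $\mu_iV$ be the degree of the $i$th component, counted with multiplicity, so that $\sum\mu_i=1$. Let $\lambda_{\max}$ and $E^{\NA}$ be the limits of the largest and of the average jumping number, divided by $m$. Then
\begin{gather}
J^{\NA}=\lambda_{\max}-E^{\NA}\leq I^{\NA}:=\sum\mu_i(\lambda_{\max}-c_i),\label{J}\\
\DF\geq\sum\mu_i\bigl(A(v_i)+c_i\bigr)-E^{\NA}.\label{DF}
\end{gather}
The right side of \eqref{DF} is the non-Archimedean Mabuchi functional, and equality holds if $\sX_0$ is reduced. Also, $J^{\NA}>0$ for nontrivial test configurations. Conversely, a finitely generated filtration \eqref{filt} with $\Z$-valued $v_i$ defines a test configuration with reduced central fiber. The same formulas apply to it, with $\mu_i=0$ for the redundant $v_i$.

For a dreamy divisor $F$, the filtration by $\ord_F$ gives a nontrivial test configuration $(\sX,\sL)/\A^1_t$ with integral central fiber. We have
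\[
\ord_{\sX_0}\Bigl(\sum f_it^i\Bigr)=\min_i(\ord_Ff_i+i)\qquad(f_i\in\Bbbk(X)).
\]
For a $\Q$-divisor $D$ on $X$, let $D_\sX$ be the closure of $D\times\G_m$. Since $\sX_0$ is irreducible and principal, $\sL\sim_\Q-(K_\sX+\Delta_\sX)$, and $D_\sX\sim_\Q c\sL$ whenever $D\sim_\Q cL$. By \cite[Theorem 6.13]{Fuj1},
\begin{equation}\label{dreamy}
\DF(\sX,\sL)=\beta(F)/V,\qquad J^{\NA}(\sX,\sL)=j(F)/V.
\end{equation}
Both $F$ and $(\sX,\sL)$ are called \emph{special} if $(\sX,\Delta_\sX+\sX_0)$ is plt.

By a \emph{complement} we mean an effective $\Q$-divisor $\Gamma\sim_\Q L$ with $(X,\Delta+\Gamma)$ log canonical. Its lc places are those of this pair.

\begin{lemma}[{see \cite[\S3.1 and Appendix A]{BLX}}]\label{compl}
An lc place $F$ of a complement $\Gamma$ is dreamy, and $(\sX,\Delta_\sX+\Gamma_\sX+\sX_0)$ is log canonical.
\end{lemma}

\begin{proof}
The divisor $F$ lies on a model of Fano type, so it is dreamy by \cite{BCHM}. Compare the pair on $\sX$ with the log canonical pair
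\[
(X\times\A^1,(\Delta+\Gamma)\times\A^1+X\times\{0\}).
\]
Both log canonical divisors are $\Q$-linearly trivial, and the pairs agree over $\G_m$. So their crepant pullbacks to a common model differ by a multiple of the central fiber. The multiple is zero because $\sX_0$ is an lc place of both.
\end{proof}

\subsection{Thresholds}\label{thr_sec}

Let $S_m(F)$ be the maximum of $\ord_F$ on $m$-basis type divisors. It is attained by every basis compatible with the filtration by $\ord_F$. Let $T_m(F)$ be the maximum of $\ord_F$ on $\frac1m|mL|$. By \cite{BJ} and \cite[Proposition 2.1]{Fuj2}, we have $S_m\to S$ and $T_m\to T$ pointwise, and
\begin{equation}\label{ST}
S_m\leq T_m\leq T,\qquad \frac{1}{n+1}T\leq S\leq\frac n{n+1}T.
\end{equation}
Put
\[
\Phi_\delta:=(1-\delta)S+\delta T,\qquad\Phi_{\delta,m}:=(1-\delta)S_m+\delta T_m,
\]
so that $\beta-\delta j=V\cdot(A-\Phi_\delta)$. For $\delta\in[0,1]$, put $\lambda(\delta):=\inf_FA(F)/\Phi_\delta(F)$. Then $\lambda(1)$ is the alpha invariant $\alpha=\alpha(X,\Delta)$.

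The pairs $(B,D)$ in Definition \ref{min_dfn} form a family of finite type. After stratifying it so that there are fiberwise log resolutions, we see that the log canonical threshold takes finitely many values. Hence the minimum exists. Exchanging two infima gives
\[
\lambda_m(\delta)=\min_F\frac{A(F)}{\Phi_{\delta,m}(F)},
\]
and the $(m,\delta)$-minimizers are the divisors attaining this minimum. In particular, $\lambda_m(\delta)\geq\alpha$, the function $\lambda_m$ is nonincreasing in $\delta$, and $\limsup_m\lambda_m(\delta)\leq\lambda(\delta)$.

\subsection{Boundedness}

We use the following three results.

\begin{enumerate}
\item[(B1)] The class $\sP(n,r)$ is bounded \cite[Corollary 1.8]{HMX}. So only finitely many Hilbert functions $k\mapsto h^0(X,krL)$ occur, and a fixed multiple of $L$ is always base point free. The function $\min\{\alpha,1\}$ is positive, and it is constructible in $\Q$-Gorenstein families \cite[Theorem 1.1]{BLX}. Hence there are rational numbers $\alpha_0,\alpha_1\in(0,1)$ such that $\alpha\geq\alpha_0$ and $\alpha\notin(\alpha_1,1)$ throughout $\sP(n,r)$.
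\item[(B2)] If $\alpha=1$, some complement has an lc place \cite[Theorem 1.7]{Bir}. It can be chosen in $\frac1{N_0}|N_0L|$, where $N_0\in r\Z_{>0}$ depends only on $n$ and $r$ \cite[Theorem 3.5]{BLX}.
\item[(B3)] On an $n$-dimensional log Fano pair with volume $V$ and alpha invariant $\alpha$, the Cartier index of a $\Q$-Cartier Weil divisor at any point is at most $(n+1)^n/(\alpha^nV)$. Indeed, this number bounds the order of the local fundamental group of the smooth locus, by \cite[Theorem 1.5]{XZ} and $\inf A/S\geq\alpha$.
\end{enumerate}

\subsection{Jacobian divisors}\label{jac_sec}

Let $k\in r\Z_{>0}$, and let $s_0,\dots,s_n\in H^0(X,kL)$ define a dominant rational map to $\pr^n$. Put $D_i:=\DIV(s_i)$ and
\[
\omega:=\bigwedge_{i=1}^nd\log(s_i/s_0),\qquad G:=\DIV(\omega)+\Delta+\sum_{i=0}^nD_i.
\]
We call $G$ the \emph{Jacobian divisor}. It is effective, because locally on the smooth locus
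\[
s_0\cdots s_n\,\omega=\sum_i(-1)^is_i\,ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_n.
\]
Moreover $kG\in|keL|$, where $e=(n+1)k-1$. Suppose that a divisorial valuation $v$ on $X$ restricts to a toric valuation on $\pr^n$. By the ramification formula, $\omega$ has a simple pole along the divisor defining $v$. Therefore
\begin{equation}\label{jac}
A(v)=\sum_{i=0}^nv(D_i)-v(G).
\end{equation}

\section{Degenerations induced by minimizers}\label{deg_sec}

For $\ell\in r\Z_{>0}$, put $R^{(\ell)}:=\bigoplus_{i\geq0}H^0(X,i\ell L)$. A $\Z$-valued divisorial valuation $v$ is \emph{$\ell$-generated} if $\gr_vR^{(\ell)}$ is generated by its part with $i=1$. The aim of this section is the following theorem.

\begin{thm}\label{bdd}
Fix $n$, $r$ and a rational $\eta\in(0,1)$, and put $\theta:=\eta/(3n+3)$. There are $\ell\in r\Z_{>0}$ and $m_1$ with the following property. If $(X,\Delta)\in\sP(n,r)$, $m\in r\Z$, $m\geq m_1$, $\delta\in[0,1-\eta]$ and $\lambda_m(\delta)\leq1+\theta$, then every $(m,\delta)$-minimizer is special and $\ell$-generated.
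\end{thm}

Let $a\in\Q_{>0}$, and let $p\in r\Z_{>0}$ be such that $|pL|$ is base point free throughout $\sP(n,r)$. Call $F$ \emph{$(a,p)$-flexible} if, for every $D\in\frac1p|pL|$, it is an lc place of some complement $\Gamma\geq aD$. The next lemma is a finite level version of an argument in \cite[\S3]{LXZ}. What matters is that $a$ does not depend on $p$.

\begin{lemma}\label{flex}
Put $a:=\alpha_0\theta$. For each $p$ as above there is $m_1$ such that, under the hypotheses of Theorem \ref{bdd}, every $(m,\delta)$-minimizer $F$ is $(a,p)$-flexible.
\end{lemma}

\begin{proof}
We have
\[
\lim_{m\to\infty}\frac{p}{m\,h^0(X,mL)}\sum_{i\geq1}h^0(X,(m-2ip)L)=\frac1{2n+2}.
\]
By (B1), we can choose $m_1$ so that this expression is at least $1/(3n+3)$ for all $m\geq m_1$ and all pairs in $\sP(n,r)$.

Take $D,H\in\frac1p|pL|$, where $H$ does not contain the center of $F$. Choose a basis of $H^0(X,mL)$ compatible both with $\ord_F$ and with the subspaces $H^0(X,mL-ip(D+H))$; see \cite[Lemma 3.1]{AZ}. Its basis type divisor $B$ satisfies
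\[
\ord_FB=S_m(F),\qquad(1-\delta)B\geq\theta(D+H).
\]
Choose $D'\in\frac1m|mL|$ with $\ord_FD'=T_m(F)$, and write $\lambda:=\lambda_m(\delta)$. The pair $(X,\Delta+\lambda((1-\delta)B+\delta D'))$ is log canonical and has $F$ as an lc place. Note that $\lambda(1-\theta)<1$. For general $H'\in\frac1p|pL|$, put
\[
\Gamma:=\lambda\bigl((1-\delta)B+\delta D'-\theta H\bigr)+\bigl(1-\lambda(1-\theta)\bigr)H'.
\]
Then $\Gamma\sim_\R L$, $\Gamma\geq aD$, and $(X,\Delta+\Gamma)$ is log canonical with $F$ as an lc place. These conditions are finitely many rational linear equalities and inequalities in the coefficients of $B$, $D'$, $H$, $H'$. They have a real solution, hence a rational one.
\end{proof}

Theorem \ref{bdd} follows from Lemma \ref{flex} and the next proposition.

\begin{proposition}\label{key}
Given $n$, $r$ and $a$, there are $p$ as above and $\ell$ such that every $(a,p)$-flexible divisor $F$ over a pair in $\sP(n,r)$ is special and $\ell$-generated.
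\end{proposition}

\begin{proof}
By (B1), there is $k\in r\Z_{>0}$ such that, throughout $\sP(n,r)$, the system $|kL|$ is base point free and
\begin{equation}\label{k}
h^0(X,kL)>(nk/a+1)^{n-1}.
\end{equation}
Put $e:=(n+1)k-1$ and $p:=ke$.

By Lemma \ref{compl}, $F$ is dreamy. Let $\sX$ be its test configuration and let $Y$ be the normalization of $\sX_0$. Define the different $\Delta_Y\geq0$ by
\[
K_Y+\Delta_Y=(K_\sX+\Delta_\sX+\sX_0)|_Y.
\]
Then $L_Y:=-(K_Y+\Delta_Y)$ is ample of volume $V$. For $D\sim_\Q cL$, put $D_Y:=D_\sX|_Y$. Flexibility, Lemma \ref{compl} and adjunction show that
\begin{equation}\label{lc}
(Y,\Delta_Y+aD_Y)\text{ is log canonical for all }D\in\tfrac1p|pL|.
\end{equation}
For $f\in\Bbbk(X)^*$, put $\bar f:=(t^{-\ord_Ff}f)|_Y$, so that $\DIV\bar f=(\DIV f)_Y$. Let $s_0,\dots,s_N$ be a basis of $H^0(X,kL)$ compatible with $\ord_F$. Put $D_i:=\DIV s_i$ and $f_i:=s_i/s_0$. By compatibility, $\bar f_0,\dots,\bar f_N$ are linearly independent.

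\begin{claim}
After renumbering, $\bar f_1,\dots,\bar f_n$ are algebraically independent.
\end{claim}

\begin{proof}
Let $U$ be the span of the $\bar f_i$. For $u\in U\setminus\{0\}$, the divisor $M_u:=D_{0,Y}+\DIV u$ is effective. If $u$ is a $\G_m$-eigenvector, then $M_u=D_Y$ for some $D\in|kL|$. In this case $(Y,\Delta_Y+\frac akM_u)$ is log canonical by \eqref{lc}. Every $M_u$ degenerates to such a divisor under $\G_m$. By inversion of adjunction \cite{Kaw}, the same conclusion therefore holds for every $u$.

Suppose that the rational map $(\bar f_1,\dots,\bar f_N)$ has image of dimension less than $n$. Take a general point $y\in Y$ and put $q:=\lfloor nk/a\rfloor$. Vanishing to order $q+1$ at the image of $y$ imposes at most $(q+1)^{n-1}$ conditions on $U$. By \eqref{k}, some $\frac akM_u$ has multiplicity greater than $n$ at $y$. This contradicts log canonicity.
\end{proof}

The functions $f_1,\dots,f_n$ are then algebraically independent too, since the part of lowest weight in a relation would give a relation among the $\bar f_i$. Let $\omega$ and $G$ be as in \S\ref{jac_sec}. The form
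\[
\omega\wedge d\log t=\bigwedge_{i=1}^nd\log\bigl(t^{-\ord_Ff_i}f_i\bigr)\wedge d\log t
\]
has a simple pole along $\sX_0$. Up to sign, its residue is $\bar\omega:=\bigwedge d\log\bar f_i\neq0$. By the definition of the different,
\begin{equation}\label{res}
\DIV(\bar\omega)+\Delta_Y=G_Y-\sum_{i=0}^nD_{i,Y}.
\end{equation}

\begin{claim}
The pair $(Y,\Delta_Y)$ is klt, and
\[
\alpha(Y,\Delta_Y)\geq\frac1{(1+e/a)k^{n-1}V}.
\]
\end{claim}

\begin{proof}
Let $E$ be a prime divisor over $Y$. Choose a resolution $\rho\colon W\to Y$ on which $E$ appears and $\pi:=(1:\bar f_1:\dots:\bar f_n)\colon W\to\pr^n$ is a morphism. The coordinate hyperplanes $H_i$ satisfy $\pi^*H_i\leq\rho^*D_{i,Y}$. The ramification divisor of $\pi$ is $R_\pi=\DIV_W(\bar\omega)+\sum\pi^*H_i\geq0$. So \eqref{res} gives
\[
A_{(Y,\Delta_Y)}(E)\geq1+\ord_ER_\pi-\ord_EG_Y.
\]
Since $G/e\in\frac1p|pL|$, \eqref{lc} gives $\ord_EG_Y\leq\frac eaA_{(Y,\Delta_Y)}(E)$. Hence
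\begin{equation}\label{ram}
1+\ord_ER_\pi\leq(1+e/a)A_{(Y,\Delta_Y)}(E).
\end{equation}
In particular, $(Y,\Delta_Y)$ is klt.

Let $M\sim_\Q L_Y$ be effective, and put $M':=\pi_*\rho^*M$. Then
\[
\deg M'=\bigl(\rho^*L_Y\cdot(\pi^*H_0)^{n-1}\bigr)\leq k^{n-1}V.
\]
Let $\pi_1$ be the birational part of the Stein factorization of $\pi$. The divisor $\pi^*M'-\rho^*M$ has effective pushforward under $\pi_1$, and its negative is $\pi_1$-nef. By the negativity lemma it is effective. (This comparison also appears in \cite{BDY}.) The pair $(\pr^n,M'/\deg M')$ is log canonical, so \cite[Proposition 5.20]{KM} yields
\[
\ord_EM\leq\ord_E\pi^*M'\leq k^{n-1}V\cdot(1+\ord_ER_\pi).
\]
Together with \eqref{ram}, this proves the claim.
\end{proof}

By \cite[Theorem 4.9]{Kol2}, the pair $(\sX,\Delta_\sX+\sX_0)$ is plt. Thus $F$ is special and $Y=\sX_0$. As $Y$ is a normal Cartier divisor, $\sX$ is smooth at the codimension one points of $Y$. So $P:=D_{0,Y}\sim_\Q kL_Y$ is an integral Weil divisor. By (B3) and effective base point freeness \cite{Kol1}, there is $\ell_1=\ell_1(n,r,a)$ such that $\ell_1P$ is Cartier and base point free. By Kawamata--Viehweg vanishing, $\sO_Y$ is $n$-regular with respect to $\ell_1P$. Hence the section ring of $\ell_2P$ is generated in degree one, where $\ell_2:=n\ell_1$.

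Put $\ell:=k\ell_2$. The maps $s\mapsto\overline{s/s_0^{i\ell_2}}$ give an injective homomorphism
\[
\gr_FR^{(\ell)}\to\bigoplus_{i\geq0}H^0(Y,i\ell_2P).
\]
By vanishing, the dimensions of the graded pieces on both sides are polynomials in $i\geq0$. By flatness, they agree for sufficiently divisible $i$, hence for all $i$. So the map is an isomorphism, and $F$ is $\ell$-generated.
\end{proof}

\section{Types of valuations}\label{type_sec}

If $v$ is $\ell$-generated, then $T_m(v)=T(v)$ for all $m\in\ell\Z_{>0}$. We define the \emph{type} of $v$ to be the vector
\[
\bigl(A(v),\,T(v),\,(S_m(v))_{m\in\ell\Z_{>0}}\bigr).
\]
It determines $\Phi_{\delta,m}(v)$ for these $m$, and also $\Phi_\delta(v)$. The numbers $A(v)$, $S(v)$ and $T(v)$ are rational, by finite generation.

\begin{thm}\label{types}
Given $n$, $r$ and $\ell$, there is a finite set $\sT$ of types with the following property. If $(X,\Delta)\in\sP(n,r)$ and $F$ is $\ell$-generated, then the type of $F$ is a positive linear combination of elements of $\sT$, each of which is the type of an $\ell$-generated valuation on the same pair.
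\end{thm}

\begin{proof}
Write $R=R^{(\ell)}=\bigoplus R_i$. Choose a basis $s_0,\dots,s_N$ of $R_1$ compatible with $\ord_F$, and put $\xi_i:=\ord_Fs_i$. The $s_i$ generate $R$, so $R=\Bbbk[x_0,\dots,x_N]/I$. They have no common zero, so we may assume $\xi_0=0$.

A vector $\zeta\in\Z^{N+1}$ gives the monomial $x^u$ the weight $\langle\zeta,u\rangle$. Let $\IN_\zeta$ denote the part of lowest weight. For $s\in R_i$, let $w_\zeta(s)$ be the largest $w$ such that $s$ is a linear combination of monomials of degree $i$ and weight at least $w$. The graded ring of this filtration is $\Bbbk[x]/\IN_\zeta I$. Since $F$ is $\ell$-generated, $w_\xi=\ord_F$. In particular $\IN_\xi I$ is prime.

Order the monomials first by degree, then by declaring lower $\xi$-weight to be larger, and then lexicographically. Let $I_0$ be the ideal of leading monomials of $I$. The monomials outside $I_0$, called \emph{standard}, form a basis of $R$. If $g$ runs through the reduced Gr\"obner basis, the polynomials $\IN_\xi g$ generate $\IN_\xi I$; see \cite[Chapter 1]{Stu}.

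There are finitely many monomial ideals with a given Hilbert function \cite{Mac}. By (B1), there are thus finitely many possibilities for $N$ and $I_0$. Fix $d\geq(n+1)\ell$ bounding the degrees of the minimal generators of all possible $I_0$. Let $\sigma$ be the set of $\zeta\in\R^{N+1}$ with $\zeta_0=0$ such that, for all monomials $x^u$, $x^{u'}$ of the same degree at most $d$,
\[
\langle\xi,u\rangle\leq\langle\xi,u'\rangle\quad\Longrightarrow\quad\langle\zeta,u\rangle\leq\langle\zeta,u'\rangle.
\]
This is a rational polyhedral cone in $\R_{\geq0}^{N+1}$ containing $\xi$. There are finitely many possibilities for it.

\begin{claim}
For each nonzero $\zeta\in\sigma\cap\Z^{N+1}$, the filtration $w_\zeta$ is induced by an $\ell$-generated valuation $v_\zeta$. The type of $v_\zeta$ is a linear function of $\zeta$.
\end{claim}

\begin{proof}
Let $g$ belong to the Gr\"obner basis. Its monomials of lowest $\xi$-weight also have lowest $\zeta$-weight. This has two consequences. First, division by the Gr\"obner basis never lowers $\zeta$-weights. So $w_\zeta(s)$ is the lowest $\zeta$-weight in the expansion of $s$ in standard monomials. Second, $\IN_\xi\IN_\zeta g=\IN_\xi g$. So $\IN_\xi\IN_\zeta I\supset\IN_\xi I$, and equality holds because the Hilbert functions agree.

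An ideal with a prime initial ideal is prime. Hence $\IN_\zeta I$ is prime, and $w_\zeta$ is additive on products. We get a valuation on $\Bbbk(X)$ by putting $v_\zeta(s/s'):=w_\zeta(s)-w_\zeta(s')$. Since $v_\zeta(s_i/s_0)=\zeta_i\geq0$, it is nontrivial and $s_0$ does not vanish at its center. Thus $v_\zeta(s)=w_\zeta(s)$ for sections $s$.

The ring $\Bbbk[x]/I_0$ has dimension $n+1$. So there is a set $\Lambda$ of $n+1$ indices such that all monomials in the variables $x_i$ $(i\in\Lambda)$ are standard. The corresponding sections define a generically finite map to $\pr^n$, and $v_\zeta$ restricts to the toric valuation with weights $(\zeta_i)_{i\in\Lambda}$. Hence $v_\zeta$ is divisorial, and it is $\ell$-generated by construction. By \eqref{jac},
\begin{equation}\label{Alin}
A(v_\zeta)=\sum_{i\in\Lambda}\zeta_i-v_\zeta(G),
\end{equation}
where $\ell G$ is the divisor of an element of $R$ of degree $(n+1)\ell-1\leq d$. In the standard expansion of this element, a monomial of lowest $\xi$-weight has lowest $\zeta$-weight for all $\zeta\in\sigma$. So $A(v_\zeta)$ is linear in $\zeta$. For the same reason, $T(v_\zeta)=\max_i\zeta_i/\ell$ is linear. Finally, $i\ell S_{i\ell}(v_\zeta)$ is the average $\zeta$-weight of the standard monomials of degree $i$, which is linear too.
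\end{proof}

Write $\xi$ as a positive combination of primitive generators $\zeta$ of extremal rays of $\sigma$. Only finitely many pairs $(I_0,\zeta)$ arise in this way. Such a pair determines $T(v_\zeta)$ and all $S_{i\ell}(v_\zeta)$. By \eqref{Alin}, $A(v_\zeta)$ lies in the finite set $\frac1r\Z\cap[0,\sum_i\zeta_i]$. Hence only finitely many types arise.
\end{proof}

\section{Proof of the main theorem}\label{proof_sec}

We first choose $m_0$. Fix a rational $\eta\in(0,1)$ with $\alpha_1<(1-\eta)^2$. Take $\theta$, $\ell$, $m_1$ from Theorem \ref{bdd} and $\sT$ from Theorem \ref{types}. For $\tau\in\sT$, represented by a valuation $v$, and for $m\in\ell\Z_{>0}$, put
\[
\kappa_\tau:=\frac{A(v)-S(v)}{T(v)-S(v)}\in\Q,\quad
\rho_\tau(\delta):=\frac{A(v)}{\Phi_\delta(v)},\quad
\rho_{\tau,m}(\delta):=\frac{A(v)}{\Phi_{\delta,m}(v)}.
\]
On $[0,1]$, the function $\rho_\tau(\delta)-1$ has the sign of $\kappa_\tau-\delta$, and $\rho_{\tau,m}\to\rho_\tau$ uniformly. If $\kappa_\tau<\kappa_{\tau'}$, then $\rho_\tau\leq1\leq\rho_{\tau'}$ on the compact set $[\kappa_\tau,\kappa_{\tau'}]\cap[0,1]$, and at each point one of these inequalities is strict. As $\sT$ is finite, there is $m_2\geq m_1$ such that, for all multiples $m\geq m_2$ of $\ell$ and all $\tau,\tau'\in\sT$,
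\begin{gather}
|\rho_{\tau,m}-\rho_\tau|<\min\Bigl\{\theta,\ 1-\eta-\frac{\alpha_1}{1-\eta}\Bigr\}\quad\text{on }[0,1],\label{close}\\
\rho_{\tau,m}<\rho_{\tau',m}\quad\text{on }[\kappa_\tau,\kappa_{\tau'}]\cap[0,1]\quad\text{if }\kappa_\tau<\kappa_{\tau'}.\label{sep}
\end{gather}
Let $m_0\geq m_2$ be a common multiple of $\ell$ and $N_0$ such that $|m_0L|$ is base point free throughout $\sP(n,r)$.

\begin{proposition}\label{sign}
In the setting of Theorem \ref{main}, assume $\lambda(\delta)\leq1$. Then $F_0$ is dreamy and $A(F_0)\leq\Phi_\delta(F_0)$, with strict inequality if $\lambda(\delta)<1$. If $\lambda(\delta)=1$ and $\delta<1$, then $F_0$ is special and $\delta=\kappa_\tau$ for some $\tau\in\sT$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\delta\leq1-\eta$.} Let $\sT_X\subset\sT$ consist of the types which occur on $(X,\Delta)$. For all large multiples $m'$ of $\ell$, we have $\lambda_{m'}(\delta)\leq1+\theta$. Theorems \ref{bdd} and \ref{types} then give $\lambda_{m'}(\delta)=\min_{\tau\in\sT_X}\rho_{\tau,m'}(\delta)$. Letting $m'\to\infty$, we find $\tau\in\sT_X$ with $\rho_\tau(\delta)\leq\lambda(\delta)$. By the definition of $\lambda(\delta)$, this means that
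\begin{equation}\label{att}
\rho_\tau(\delta)=\lambda(\delta).
\end{equation}
Thus $\kappa_\tau\leq\delta$, with equality exactly when $\lambda(\delta)=1$.

Now return to the given $m$. By \eqref{close}, $\lambda_m(\delta)\leq\rho_{\tau,m}(\delta)\leq1+\theta$. So $F_0$ is special and $\ell$-generated, and its type is a positive combination of types $\tau_i\in\sT_X$. The linear function $A-\lambda_m(\delta)\Phi_{\delta,m}$ is nonnegative on each $\tau_i$ and vanishes on $F_0$. Hence
\[
\rho_{\tau_i,m}(\delta)=\lambda_m(\delta)\leq\rho_{\tau,m}(\delta).
\]
By \eqref{sep}, for each $i$ either $\kappa_{\tau_i}\leq\kappa_\tau$ or $\kappa_{\tau_i}<\delta$. So $A\leq\Phi_\delta$ on each $\tau_i$, strictly if $\lambda(\delta)<1$. By linearity, the same holds for $F_0$.

\emph{Case 2: $\delta>1-\eta$ and $\alpha<1$.} Since $\Phi_{1-\eta}\geq(1-\eta)T$, (B1) gives $\lambda(1-\eta)\leq\alpha_1/(1-\eta)<1$. Apply \eqref{att} and \eqref{close} at $1-\eta$. We obtain
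\[
\lambda_m(\delta)\leq\lambda_m(1-\eta)<1-\eta<\delta.
\]
Therefore
\[
A(F_0)=\lambda_m(\delta)\Phi_{\delta,m}(F_0)<\delta T(F_0)\leq\Phi_\delta(F_0).
\]
In particular, $\lambda(\delta)<1$ in this case. As $\lambda_m(\delta)<1$, we can add a general divisor to $\lambda_m(\delta)((1-\delta)B+\delta D)$ and make the coefficients rational, as in the proof of Lemma \ref{flex}. So $F_0$ is an lc place of a complement, and is dreamy.

\emph{Case 3: $\delta>1-\eta$ and $\alpha\geq1$.} By \eqref{ST}, $1\geq\lambda(\delta)\geq\frac{n+1}{n+\delta}\alpha$. So $\delta=\alpha=1$. By (B2), $\lambda_m(1)=1$. Hence $F_0$ is an lc place of a complement, and $A(F_0)=T_m(F_0)\leq T(F_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The equivalence of (i) and (ii) is Theorem \ref{fujita} for $\delta<1$, and follows for $\delta=1$ by taking limits. Clearly (ii) implies (iii). If (ii) fails, then $\lambda(\delta)<1$, and (iii) fails by Proposition \ref{sign}.

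(2) If $\lambda(\delta)\leq1$, all five conditions fail by Proposition \ref{sign} and \eqref{dreamy}. Assume $\lambda(\delta)>1$. Then (iii)--(v) hold. Since (i) implies (ii), it remains to prove (i).

Suppose $\delta<1$. For $\delta'>\delta$, \eqref{ST} gives $\Phi_{\delta'}\leq(1+n(\delta'-\delta))\Phi_\delta$. So $\lambda(\delta')\geq1$ for some $\delta'\in(\delta,1)$, and Theorem \ref{fujita} applies.

Suppose $\delta=1$, so that $\alpha>1$. For any test configuration, \eqref{filt} gives $A(v_i)\geq\alpha T(v_i)\geq\alpha(\lambda_{\max}-c_i)$. As in \cite[\S9]{BHJ}, \eqref{J} and \eqref{DF} then give
\[
\DF\geq(\alpha-1)I^{\NA}+J^{\NA}\geq\alpha J^{\NA}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By definition, $\kappa\geq0$ means K-semistability. We have just seen that $\kappa>1$ if and only if $\alpha>1$. If $\kappa\in[0,1]$, take $\delta=\kappa$. Then the conditions in Theorem \ref{main} (1) hold and those in (2) fail, so $\lambda(\kappa)=1$. Proposition \ref{sign} and \eqref{dreamy} prove (1), and show that $\kappa\in\{1\}\cup\{\kappa_\tau\mid\tau\in\sT\}$. Finally, a K-semistable pair has $\alpha\geq1/(n+1)$ by \eqref{ST}. So, for $\Delta=0$, (B3) bounds $r$ in terms of $n$ and a lower bound for $V$.
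\end{proof}

\section{Constants outside the unit interval}\label{range_sec}

In this section we prove Theorem \ref{range}. The test configurations are explicit and have two components. The work lies in estimating $\Phi_\delta(F)$ for \emph{all} $F$, and for this we use an inequality of Izumi type.

\begin{lemma}\label{izumi}
Let $(z_1,\dots,z_q)\colon U\to\A^q$ be a smooth morphism of varieties, and put $Z:=\{z_1\cdots z_q=0\}$. Let $F$ be a prime divisor over $U$, and put $\xi_i:=\ord_Fz_i$. Let $W$ be the base change of $U$ by
\[
\G_m^q\times\A^1\to\A^q,\qquad z_i=t^{\xi_i}z'_i,
\]
and put $W_0:=\{t=0\}$. Suppose that a regular function $f$ on $U$ pulls back to $t^\nu f'$, where $f'$ is regular and $f'|_{W_0}$ has multiplicity at most $\mu>0$ at every point. Then
\[
\nu\leq\ord_Ff\leq\nu+\mu A_{(U,Z)}(F).
\]
\end{lemma}

\begin{proof}
The valuation $v(\sum f_it^i):=\min(\ord_Ff_i+i)$ has its center in $W_0$. The morphism
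\[
(W,W_0)\to(U\times\A^1,Z\times\A^1+U\times\{0\})
\]
is birational and crepant, being a smooth base change of a toric birational morphism. So $A_{(W,W_0)}(v)=A_{(U,Z)}(F)$. An effective divisor of multiplicity at most one on a smooth variety is log canonical. By inversion of adjunction, $(W,W_0+\mu^{-1}\DIV f')$ is log canonical near $W_0$. Thus $0\leq v(f')\leq\mu A_{(U,Z)}(F)$.
\end{proof}

\subsection{Negative constants}

Let $\delta=-c<0$. We construct a toric example in any dimension $n>\max\{1,c\}$.

Consider a toric $\Q$-Fano variety with cocharacter lattice $N$. Let $P$ be its anticanonical polytope and $\bar x$ the barycenter of $P$. For $\zeta\in N$, the toric valuation $v_\zeta$ satisfies (see \cite[\S7]{BJ})
\[
A=-\min_P\zeta,\qquad S=A+\langle\bar x,\zeta\rangle,\qquad T=A+\max_P\zeta.
\]
So $A-\Phi_\delta=c\max_P\zeta-(1+c)\langle\bar x,\zeta\rangle$. This is nonnegative for all $\zeta$ if
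\begin{equation}\label{bary}
(1+1/c)\bar x\in\operatorname{int}P.
\end{equation}
For $\xi\in N$ and $h\in\Q$, the concave function $g:=\min\{\xi,h\}$ on $P$ defines a toric test configuration. In \eqref{filt}, it corresponds to $v_\xi$ with constant $-A(v_\xi)$ and the trivial valuation with constant $h$. The weights $\mu_i$ are the relative volumes of $P\cap\{\xi\leq h\}$ and $P\cap\{\xi\geq h\}$. By \eqref{J} and \eqref{DF}, the number $\DF+cJ^{\NA}$ equals
\[
\Psi(P,\xi,h):=c\max_Pg-\frac1{\vol P}\Bigl(\int_{P\cap\{\xi\leq h\}}\xi\,dx+c\int_Pg\,dx\Bigr).
\]

\begin{proof}[Proof of Theorem \ref{range} for $\delta<0$]
There is a polytope $Q\subset\R^n$ with barycenter $0$ and a vertex $q$ such that $-cq\in\operatorname{int}Q$. Indeed, start from a simplex with barycenter $0$ and the barycenter $q$ of a facet. The opposite vertex is $-nq$, so $-cq$ is an interior point. Move $q$ slightly outwards, take the convex hull, and recenter.

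The polytope $P_0:=Q+cq$ has barycenter $cq$ and contains $0$ in its interior. Choose $\xi\in\Z^n$ which attains its maximum $h_0$ on $P_0$ only at the vertex $(1+c)q$. Then $\Psi(P_0,\xi,h_0)=0$. The set $P_0\cap\{\xi\geq h_0-s\}$ has volume $O(s^n)$, so
\[
\Psi(P_0,\xi,h_0-s)=-cs+O(s^n).
\]
Since $n\geq2$, we can fix $h\in\Q$ with $\Psi(P_0,\xi,h)<0$. For $c'<c$ close to $c$, the polytope $P=P_1:=Q+c'q$ satisfies
\[
0\in\operatorname{int}P,\qquad\Psi(P,\xi,h)<0,\qquad\text{and \eqref{bary}}.
\]
These conditions are open in the Hausdorff topology.

For a large integer $K$, put $N:=\frac1K\Z^n$. Take the convex hull of the primitive vectors of $N$ which lie in the dual polytope $P_1^*=\{\zeta\mid\min_{P_1}\zeta\geq-1\}$. Primitive vectors equidistribute with positive density, so this hull tends to $P_1^*$ as $K\to\infty$. Its face fan defines a toric $\Q$-Fano variety $X$, whose polytope $P$ tends to $P_1$. Thus, for large $K$, some test configuration of $X$ has $\DF<\delta J^{\NA}$, while $A\geq\Phi_\delta$ on toric valuations.

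Let $F$ be any prime divisor over $X$. Define $\zeta\in N$ by $\langle u,\zeta\rangle=\ord_F\chi^u$, and put $A':=A_{(X,\partial X)}(F)\geq0$, where $\partial X$ is the toric boundary. Then $A(F)=A(v_\zeta)+A'$. A section $s$ of $mL$ is a Laurent polynomial with exponents in $mP\cap K\Z^n$. In the coordinates $\chi^{Ke_i}$, its $\zeta$-initial form is a monomial times a polynomial of degree at most $Cm/K$, with $C$ independent of $K$ and $m$. Apply Lemma \ref{izumi} to a chart $U=\A^n$ of a toric resolution which meets the center of $F$. Here $W_0$ is the torus, and we get
\[
v_\zeta(s)\leq\ord_Fs\leq v_\zeta(s)+\frac{Cm}KA'.
\]
Hence $T(F)\geq T(v_\zeta)$ and $S(F)\leq S(v_\zeta)+CA'/K$. For $K\geq(1+c)C$, it follows that
\[
\Phi_\delta(F)=(1+c)S(F)-cT(F)\leq\Phi_\delta(v_\zeta)+A'\leq A(F).\qedhere
\]
\end{proof}

\begin{remark}\label{index_rmk}
These varieties are not K-semistable, since $\bar x\neq0$, but some of their toric divisors have $\beta>0$. If $m$ is fixed and $K$ is large, the only member of $|{-mK_X}|$ is $m\,\partial X$, and every toric divisor computes its log canonical threshold. So no level depending only on $n$ works in Theorem \ref{main}, even if one allows $mL$ not to be Cartier.
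\end{remark}

\subsection{Constants greater than one}

Let $\delta>1$. The example is the square of a weighted Fermat hypersurface in which one weight is much smaller than the others.

\begin{proof}[Proof of Theorem \ref{range} for $\delta>1$]
Let $b$ be a large integer, and choose distinct primes $b_1,\dots,b_6\in[b,3b/2]$. Put
\[
\Pi:=b_1\cdots b_6,\qquad d:=7\Pi,\qquad w_0:=b_1b_2,\qquad a_0:=d/w_0.
\]
Choose an integer $k\in(0,w_0)$ such that $\gamma:=w_0/(w_0-k)$ satisfies
\[
1-\frac1{11b}\leq\frac{\gamma-1}{\delta-1}<1-\frac1{13b}.
\]
This is possible for large $b$: the condition confines $1/\gamma$ to a subinterval of $(0,1)$ of length comparable to $1/b$, and $1/\gamma$ moves in steps of at most $1/b^2$.

There are integers $n_i\geq2$ with $\sum_{i=1}^6n_i\Pi/b_i=d-k$. To see this, choose $n_i\in[2,b_i+1]$ with $n_i\Pi/b_i\equiv-k\pmod{b_i}$ for $i\leq5$. The remainder is divisible by $\Pi/b_6$ and is at least $\Pi-k$, which gives $n_6$. Put $n+1:=\sum n_i$. Since $\sum n_i/b_i=7-k/\Pi$, we have $7b\leq n+1\leq11b$. Therefore
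\begin{equation}\label{gamma}
\frac n{n+1}\leq\frac{\gamma-1}{\delta-1}<\frac{2n}{2n+1}.
\end{equation}

Take variables $x=(x_1,\dots,x_{n+1})$ with weights $w_1,\dots,w_{n+1}$, of which $n_i$ are equal to $\Pi/b_i$. Put $a_j:=d/w_j$ and $\phi(x):=\sum_{j\geq1}x_j^{a_j}$, so that $\deg\phi\leq11b$. Give $x_0$ the weight $w_0$, and put
\[
C:=\{x_0^{a_0}+\phi(x)=0\}\setminus\{0\}\subset\A^{n+2}.
\]
The morphism $x_0\colon C\to\A^1$ is smooth. The six weights $\Pi/b_i$ have no common factor and each occurs at least twice, so $\G_m$ acts freely on $C$ outside codimension two. Thus $X_1:=C/\G_m$ has quotient singularities, and $-K_{X_1}=\sO(w_0-k)$.

Let $X:=X_1\times X_1$, a $\Q$-Fano variety of dimension $2n$. Use coordinates $(y_0,y)$ on the second factor. Put $Z_1:=\{x_0=0\}$, $Z_2:=\{y_0=0\}$ and $Z:=Z_1+Z_2$. The $Z_i$ are $\Q$-Cartier prime divisors, and $Z\sim_\Q\gamma L$. Put $\varepsilon:=2(\deg\phi)^3/a_0$. Since $a_0\geq7b^4$, we may assume that $\delta\varepsilon\leq1$.

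\begin{claim}\label{Tclaim}
The pair $(X,Z)$ is log canonical, and every prime divisor $F$ over $X$ satisfies
\[
\gamma T(F)\leq\ord_FZ+\varepsilon A_{(X,Z)}(F).
\]
\end{claim}

\begin{proof}
Let $f$ be a bihomogeneous polynomial of weighted bidegree $(m,m)$ which is nonzero on $X$, and put $D:=\frac{w_0}m\DIV f\sim_\Q Z$. We must show that $(X,Z)$ and $(X,Z+\varepsilon^{-1}(D-Z))$ are sub log canonical. Locally, $X$ is the quotient of a slice in $U:=C\times C$ by a finite group acting freely in codimension one. So we may check both statements on $U$, where the first is clear.

Apply Lemma \ref{izumi} to $(x_0,y_0)\colon U\to\A^2$ and a prime divisor $F$ over $U$. Using the equations of $U$, we may assume that $f$ has degree less than $a_1$ in each of $x_1$ and $y_1$. Substitute $x_0=t^{\xi_1}x_0'$ and $y_0=t^{\xi_2}y_0'$, and write $f=t^\nu f'$ with $f'$ a polynomial not divisible by $t$. Then
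\[
\nu\leq\frac m{w_0}(\xi_1+\xi_2)=\frac m{w_0}\ord_FZ.
\]
By bihomogeneity, the multiplicities of $f'|_{W_0}$ can be computed on the slice $x_0'=y_0'=1$. This slice is a smooth open subset of an irreducible affine variety
\[
\{\phi(x)=e_1\}\times\{\phi(y)=e_2\},\qquad e_1,e_2\in\{0,-1\},
\]
of degree at most $(\deg\phi)^2$. The restriction of $f'$ to it is nonzero, because the two equations are monic of degree $a_1$ in $x_1$ and $y_1$, respectively. It is a polynomial of ordinary degree at most $2m(\deg\phi)/d$. By B\'ezout's theorem, its multiplicities are at most $2m(\deg\phi)^3/d=\varepsilon m/w_0$. Lemma \ref{izumi} now gives $\ord_FD\leq\ord_FZ+\varepsilon A_{(U,Z)}(F)$, as required.
\end{proof}

For $0\leq s\leq1/\gamma$ we have $\vol(L-sZ_i)=V(1-\gamma s)^n$, so $\gamma S(Z_i)=1/(n+1)$. Using bases compatible with both $Z_1$ and $Z_2$, we get $\gamma S(F)\geq\ord_F(Z)/(n+1)$ for every $F$. Together with Claim \ref{Tclaim} and \eqref{gamma}, this gives
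\begin{align*}
\gamma\Phi_\delta(F)&=\delta\gamma T(F)-(\delta-1)\gamma S(F)\\
&\leq\Bigl(1+(\delta-1)\frac n{n+1}\Bigr)\ord_FZ+\delta\varepsilon A_{(X,Z)}(F)\\
&\leq\gamma\bigl(\ord_FZ+A_{(X,Z)}(F)\bigr)=\gamma A(F).
\end{align*}
Thus $\beta(F)\geq\delta\cdot j(F)$ for all $F$.

Finally, consider the filtration \eqref{filt} with $v_i=\ord_{Z_i}$ and $c_i=0$ for $i=1,2$. It is the filtration by the order of vanishing along $Z$, and it is finitely generated because $Z\sim_\Q\gamma L$. From $\vol(L-sZ)=V(1-\gamma s)^{2n}$ we get $\lambda_{\max}=1/\gamma$ and $E^{\NA}=1/(\gamma(2n+1))$. By \eqref{J} and \eqref{DF},
\[
\DF-\delta J^{\NA}=1-\frac{1+2n\delta}{\gamma(2n+1)}.
\]
This is negative by \eqref{gamma}.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AZ]{AZ} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).

\bibitem[BDY]{BDY} P.~Bie, P.~Du and Z.~Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

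\bibitem[Bir]{Bir} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BHLX]{BHLX} H.~Blum, D.~Halpern-Leistner, Y.~Liu and C.~Xu, \emph{On properness of K-moduli spaces and optimal degenerations of Fano varieties}, Selecta Math. \textbf{27} (2021).

\bibitem[BJ]{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BLX]{BLX} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[BX]{BX} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

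\bibitem[BHJ]{BHJ} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[BoJ]{BoJ} S.~Boucksom and M.~Jonsson, \emph{A non-Archimedean approach to K-stability, II: divisorial stability and openness}, J. Reine Angew. Math. \textbf{805} (2023).

\bibitem[Fuj1]{Fuj1} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019); numbering as in arXiv:1602.00901.

\bibitem[Fuj2]{Fuj2} K.~Fujita, \emph{Uniform K-stability and plt blowups of log Fano pairs}, Kyoto J. Math. \textbf{59} (2019).

\bibitem[FO]{FO} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[HMX]{HMX} C.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).

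\bibitem[JRT]{JRT} C.~Jin, Y.~A.~Rubinstein and G.~Tian, \emph{Asymptotics of discrete Okounkov bodies and thresholds}, arXiv:2410.20694.

\bibitem[Kaw]{Kaw} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem[Kol1]{Kol1} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. \textbf{296} (1993).

\bibitem[Kol2]{Kol2} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Li]{Li} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

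\bibitem[Mac]{Mac} D.~Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. \textbf{129} (2001).

\bibitem[Pen]{Pen} J.~Peng, \emph{Asymptotics of stability thresholds}, arXiv:2509.16458.

\bibitem[Stu]{Stu} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Amer. Math. Soc., 1996.

\bibitem[Tru]{Tru} A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, with an appendix by S.~Boucksom, arXiv:2605.30063.

\bibitem[XZ]{XZ} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

\bibitem[ZZ]{ZZ} C.~Zhou and Z.~Zhuang, \emph{Some criteria for uniform K-stability}, Math. Res. Lett. \textbf{28} (2021).

\end{thebibliography}

\end{document}
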